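\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Short proofs of Gram's law and its failure for moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden has shown that if $f$ grows like $t^\kappa$ with $\kappa>\kappa_1=0.5339\ldots$, and $\arg f$ converges, then the high solutions of $\zeta(s)=f(s)$ fall one to each shifted Gram interval. He also showed that $\kappa_1$ cannot be lowered, and found the limit laws of the counting error for smaller targets. We give simpler proofs of all five of his main theorems. The locking theorem follows from the signs of $\log(\zeta/f)$ on the four sides of a rectangle. Rolle's theorem bounds the number of failures for $\frac12<\kappa<\kappa_1$, and gives the exact order $T$ for every power-like target, where it was known only for pure powers. Small powers and slowly growing targets are treated together, with Harnack's inequality in place of the distribution theory of $\zeta'/\zeta$.
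\end{abstract}

\maketitle

\section{Introduction}

The roots of $\zeta(s)=a$ cluster about the critical line when $a$ is constant \cite{Levinson}. For a polynomial in place of $a$, they were counted in discs by Li and Steuding \cite{LiSteuding}. Goulden \cite{Goulden} recently found that a growing right-hand side $f(s)$ can make the roots far more regular than the zeros of $\zeta$. Suppose that $\arg f\to\varphi_0$, and define the shifted Gram points $\tau_m$ by
\[
\Theta(\tau_m)=(2m+1)\pi,\qquad\Theta(t)=2\theta(t)+\varphi_0 .
\]
Let $n_m$ count the solutions of $\zeta(s)=f(s)$ with $\tau_{m-1}<t\le\tau_m$. We say that \emph{Gram's law} holds at $m$ if $n_m=1$. Goulden's Theorems A--E describe how its validity depends on the growth of $f$. Our purpose is to prove them by a shorter route.

\subsection{An observation}
If $f$ grows like $t^\kappa$ with $\kappa>\frac12$, the high solutions lie in a strip to the left of $\sigma=0$. There $\zeta/f$ has an analytic logarithm $F$, and the equation splits into the equations $F(s)+2\pi im=0$ with $m\in\mathbb Z$. When $\kappa>\kappa_1$, the Euler product keeps $\Im F$ within $\pi$ of $-\Theta(t)$. So only the $m$th equation can have a root between $\tau_{m-1}$ and $\tau_m$. The real part of $F+2\pi im$ changes sign from left to right, and its imaginary part from bottom to top, so it has exactly one root there.

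\subsection{Main results}
A \emph{target} is a function $f$, analytic for $t>t_0$, with $f(s)\ll|s|^K$ there. We consider Goulden's three classes.

A target is \emph{power-like of exponent} $\kappa>\frac12$ if, for some $0<\eta<\kappa-\frac12$ and $\sigma_L<\min(-\eta,\frac12-K)$, the following hold uniformly as $t\to\infty$.
\begin{enumerate}
\item[(H1)] $\log|f|=(\kappa+o(1))\log t$ on $\sigma_L\le\sigma\le-\eta$, and $|f|\ge t^{\kappa-o(1)}$ on $\sigma\ge-\eta$.
\item[(H2)] A continuous branch of $\arg f$ tends to $\varphi_0$ on $\sigma_L\le\sigma\le-\eta$.
\end{enumerate}
Then $K\ge\kappa$, so $\sigma_L<\frac12-\kappa<-\eta$. A \emph{small power} is a target $c(-s)^\kappa$ with $c\ne0$ and $0<\kappa\le\frac12$; here $\varphi_0=\arg c-\kappa\pi/2$. A target is \emph{slowly growing} if, again uniformly as $t\to\infty$,
\begin{enumerate}
\item[(S1)] $|f|\to\infty$ on $\sigma\ge-1$, and $\log|f|=o(\log t)$ for bounded $\sigma$;
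\item[(S2)] $f'/f\ll1/t$ for bounded $\sigma$.
\end{enumerate}
For these we put $L_f(t)=\log|f(it)|$. Whenever $\varphi_0$ or $\tau_m$ is involved, we also require
\begin{enumerate}
\item[(S3)] a continuous branch of $\arg f$ tends to $\varphi_0$ uniformly on $-1\le\sigma\le2$.
\end{enumerate}

Solutions are written $\beta+i\gamma$ and counted with multiplicity. Let $N_f(T)$ be the number with $t_1<\gamma\le T$, where $t_1$ is large and fixed. Goulden's \emph{counter} is the sequence of integers $k_m$ given by
\begin{equation}\label{eq:k}
N_f(\tau_m)=m+C_f-k_m,\qquad\text{so that}\qquad n_m=1+k_{m-1}-k_m .
\end{equation}
The constant $C_f$ is specified in Section~\ref{sec:counter}. Finally, put
\[
A(x)=\sum_p\arcsin(p^{-x})\quad(x>1),\qquad Y_x=-\sum_p\Arg(1-p^{-x}e^{i\vartheta_p})\quad(x>\tfrac12),
\]
with independent uniform angles $\vartheta_p$, and define $\kappa_1=0.5339\ldots$ by $A(\frac12+\kappa_1)=\pi$. We keep the lettering of \cite{Goulden}.

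\begin{mainthm}[Locking]
Let $f$ be power-like of exponent $\kappa>\kappa_1$. For each large $m$ there is exactly one solution with $\tau_{m-1}<\gamma\le\tau_m$. It is simple, and
\[
\beta=\tfrac12-\kappa+o(1),\qquad|\Theta(\gamma)-2\pi m|\le A(\tfrac12+\kappa)+o(1).
\]
Thus $N_f(T)=\Theta(T)/2\pi+O(1)=N(T)-S(T)+O(1)$. If $f$ is a polynomial of degree $d\ge1$, then $\beta=\frac12-d+O(1/\log\gamma)$. The number of fixed points of $\zeta$ with $0<t\le T$ is $\frac T{2\pi}\log\frac T{2\pi e}+O(1)$, and their real parts tend to $-\frac12$.
\end{mainthm}

\begin{mainthm}[Sharpness]
Let $f$ be power-like of exponent $\kappa\in(\frac12,\kappa_1)$. Then
\[
\#\{m:\tau_m\le T,\ n_m\ne1\}\asymp\sum_{\tau_m\le T}|n_m-1|\asymp T,
\]
and for each $j\in\mathbb Z$ the set $\{m:k_m=j\}$ has natural density
\begin{equation}\label{eq:law}
\mathbb P\bigl((2j-1)\pi<-Y_{1/2+\kappa}<(2j+1)\pi\bigr).
\end{equation}
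\end{mainthm}

\begin{mainthm}[Small exponents]
Let $f$ be a small power. Then $\{m:k_m=j\}$ has the density \eqref{eq:law}, which is positive for every $j$. Gram's law fails infinitely often, but only $o(T\log T)$ times up to height $T$.
\end{mainthm}

\begin{mainthm}[The logarithmic target]
Let $f(s)=\log(-s)$, and let $N_f(T)$ now count the solutions with $-1<\beta<2$ and $0<\gamma\le T$.
\begin{enumerate}
\item[(i)] $N_f(T)=\theta(T)/\pi+O(\log T)$, and these solutions satisfy
\[
\sum(\beta-\tfrac12)=-\frac T{2\pi}\log\log T+O\Bigl(\frac T{\log T}\Bigr).
\]
\item[(ii)] Of the solutions with $T<\gamma\le2T$, a fraction $O(1/\log\log T)$ have $\beta>\frac12$.
\item[(iii)] Over $T<\tau_m\le2T$, the numbers $N_f(\tau_m)-\theta(\tau_m)/\pi$, divided by $(\log\log T/8\pi^2)^{1/2}$, tend in law to the standard Gaussian. Gram's law fails infinitely often.
\item[(iv)] For a positive proportion of these $m$, $|N_f(\tau_m)-N(\tau_m)|\gg\sqrt{\log\log T}$.
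\end{enumerate}
\end{mainthm}

\begin{mainthm}[Slowly growing targets]
Let $f$ be slowly growing.
\begin{enumerate}
\item[(i)] $N_f(T)=\theta(T)/\pi+O(\log T)$. On $T<\gamma\le2T$ the average of $\beta-\frac12$ is asymptotic to $-L_f(T)/\log T$, and
\[
\#\{T<\gamma\le2T:\beta>\tfrac12\}\ll\frac{T\log T\log\log T}{L_f(T)^2}+\log^2T .
\]
\item[(ii)] Assume \textup{(S3)} and $L_f(T)/\sqrt{\log\log T}\to\infty$. Put
\[
S_f=N_f-\frac{\Theta}{2\pi},\qquad\sigma_T^2=\frac1{8\pi^2}\log\frac{\log T}{L_f(T)}+O(1).
\]
Over $T<\tau_m\le2T$, the numbers $S_f(\tau_m)/\sigma_T$ tend in law to the standard Gaussian. Gram's law fails infinitely often.
\end{enumerate}
\end{mainthm}

\subsection{Relation to earlier work}
These theorems are Goulden's, with one exception. In Theorem~B he obtains the bound $O(T)$ and the limit law for $f=c(-s)^\kappa$ only. For general targets he proves the bounds $\gg T$ and $o(T\log T)$, under a stronger form of (H1). We know of no proofs other than his, and we use none of his results. The simplifications are these.
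\begin{enumerate}
\item Theorem~A needs neither the counter nor the variation of $\arg(\zeta-f)$ along any line. The single equation $F+2\pi im=0$ gives existence, uniqueness and location.
\item For Theorem~B, \cite{Goulden} continues an implicitly defined phase to complex heights, using functions of two complex variables, and then applies Jensen's formula. We stay on the real line and use Rolle's theorem.
\item In \cite{Goulden}, Theorems C and E(ii) have separate proofs. Each runs a bootstrap on the Hadamard product, starting from a limit theorem for $\zeta'/\zeta$, due to Guo \cite{Guo} and Lester \cite{Lester} respectively. Lemma~\ref{lem:harnack} replaces all of this and serves for both.
\item The three assertions of Theorem~E(i) come from one identity.
\end{enumerate}

Several ideas are borrowed. From \cite{Goulden} we take the counter, its evaluation at the point where $|\zeta|=|f|$, the use of Kronecker's theorem and of the frequency $\log2$ in Theorem~B, the maximal function of $\log|\zeta|$, and the choice of line in the last step of Theorem~E(i). Lemmas \ref{lem:cross} and~\ref{lem:max} are versions of his results with shorter proofs. The logarithm of the functional equation, evaluated at a solution, is his phase identity; compare \cite{SteudingSuriajaya}. The function $A(x)$ occurs in work of van de Lune (see \cite{ABL}). The four-sign argument is the Poincar\'e--Miranda principle for an analytic function. Bounding $\zeta'/\zeta$ through $\log|\zeta|$ on a zero-free disc is classical, and counting roots by Littlewood's lemma at two abscissae follows Levinson \cite{Levinson}.

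\subsection{Organisation}
Theorem~A is proved in Section~\ref{sec:lock}, using only Section~\ref{sec:log}. The counter is introduced in Section~\ref{sec:counter}. Section~\ref{sec:sharp} proves Theorem~B, Section~\ref{sec:small} Theorems C and E(ii), and Section~\ref{sec:slow} Theorems E(i) and~D.

\subsection*{Notation}
As usual $s=\sigma+it$, $\zeta(s)=\chi(s)\zeta(1-s)$ and $\chi(\frac12+it)=e^{-2i\theta(t)}$, where $\theta$ is the Riemann--Siegel function. The zeros of $\zeta$ are counted by $N(t)=\theta(t)/\pi+1+S(t)$. We continue $\log\zeta$ horizontally from its Dirichlet series, and $\Arg$ is the principal argument. We abbreviate $L=\log T$, $\lambda=\log\log T$ and $g=\zeta/f$. Probabilities involving $t$ refer to the uniform measure on $[T,2T]$. Constants may depend on $f$.

\section{Preliminaries}

\subsection{The logarithm of $\zeta/f$}\label{sec:log}
Stirling's formula gives, for bounded $\sigma$,
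\begin{equation}\label{eq:chi}
\frac{\chi'}{\chi}(s)=-\log\frac t{2\pi}+O\Bigl(\frac1t\Bigr),\qquad
\log\chi(s)=(\tfrac12-\sigma)\log\frac t{2\pi}-2i\theta(t)+O\Bigl(\frac1t\Bigr),
\end{equation}
with the branch equal to $-2i\theta(t)$ on $\sigma=\frac12$. If $|t|\ge1$ or $\sigma$ is an odd integer, then $|\sin(\pi s/2)|\gg e^{\pi|t|/2}$. For such $s$, Stirling's formula in $\chi(s)=2^s\pi^{s-1}\sin(\pi s/2)\Gamma(1-s)$ gives
\begin{equation}\label{eq:far}
|\chi(s)|\gg\bigl(|1-s|/2\pi e\bigr)^{1/2-\sigma}\qquad(\sigma\le0).
\end{equation}
Put $(a,b)=(\sigma_L,-\eta)$ for a power-like target, and $(a,b)=(-1,2)$ for the other two classes.

\begin{lemma}\label{lem:strip}
As $t\to\infty$, $f/\zeta\to0$ uniformly on $\sigma\le a$, and $\zeta/f\to0$ uniformly on $\sigma\ge b$. In particular all high solutions have $a<\beta<b$.
\end{lemma}
\begin{proof}
Fix $a'<\min(0,\frac12-K)$. On $\sigma\le a'$ we have $|\zeta(1-s)|\gg1$, so $f/\zeta\ll|s|^{K-1/2+a'}\to0$ by \eqref{eq:far}. We may take $a'=a$ unless $f$ is slowly growing, and then $|\zeta|\gg t^{3/2}$ and $|f|=t^{o(1)}$ on $a'\le\sigma\le-1$. The second claim follows from the standard bounds $\zeta\ll t^{1/2+\eta+o(1)}$ on $\sigma\ge-\eta$ \cite[\S5.1]{Titchmarsh} and $\zeta\ll1$ on $\sigma\ge2$.
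\end{proof}

For $a\le\sigma\le b$ and large $t$, put
\[
F(s)=\log\chi(s)+\log\zeta(1-s)-\log f(s),
\]
provided that $\zeta$ has no zero on the segment from $a+it$ to $s$. Then $e^F=g$, and by \eqref{eq:chi}
\begin{align}
\Re F(s)=\log|g(s)|&=(\tfrac12-\sigma)\log\frac t{2\pi}+\log|\zeta(1-\sigma+it)|-\log|f(s)|+O(1/t),\label{eq:re}\\
-\Im F(s)&=\Theta(t)+\arg\zeta(1-\sigma+it)+o(1).\label{eq:im}
\end{align}
For a power-like target $b<0$, so $F$ is analytic across the whole strip. Since $|\Arg(1-z)|\le\arcsin|z|$ for $|z|<1$, the Euler product gives
\begin{equation}\label{eq:A}
|\arg\zeta(x+it)|\le A(x)\qquad(x>1).
\end{equation}

\subsection{Classical value distribution}
The limit laws, and the bound for solutions with $\beta>\frac12$, rest on the following unconditional theorems about $\zeta$ itself.
\begin{enumerate}
\item[(Z1)] (Bohr--Jessen \cite{BohrJessen}.) For fixed $x>\frac12$, $\log\zeta(x+it)$ tends in law to the random series $-\sum_p\log(1-p^{-x}e^{i\vartheta_p})$.
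\item[(Z2)] (Selberg \cite{Selberg46}.) Uniformly for $y\ge0$, $\zeta$ has $O(T^{1-y/4}L)$ zeros with $\sigma>\frac12+y$ and $0<t\le T$.
\item[(Z3)] (Selberg--Tsang \cite{Selberg92,Tsang}.) $\int_T^{2T}(\log|\zeta(\frac12+it)|)^2\,dt\ll T\lambda$.
\item[(Z4)] (Selberg--Tsang \cite{Selberg92,Tsang}; see \cite[\S1]{Lester}.) Let $\frac12\le x=x(T)\to\frac12$ and $\Psi=\frac12\sum_{p\le T}p^{-2x}$. Then the real and imaginary parts of $\Psi^{-1/2}\log\zeta(x+it)$ each tend in law to the standard Gaussian.
\end{enumerate}

\section{Power-like targets: locking}\label{sec:lock}

\begin{proof}[Proof of Theorem~A]
The hypotheses persist when $\eta$ is increased towards $\kappa-\frac12$, so we may assume that $A(1+\eta)<\pi$. Let $m$ be large, and consider $G=F+2\pi im$ on the rectangle $R=[a,b]\times[\tau_{m-1},\tau_m]$. By \eqref{eq:im} and \eqref{eq:A},
\[
\bigl|\Im G(s)-(2\pi m-\Theta(t))\bigr|<\pi ,
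\]
and $2\pi m-\Theta(t)$ decreases from $\pi$ on the bottom of $R$ to $-\pi$ on the top. Hence $|\Im G|<2\pi$ on $R$. As $\zeta/f=e^G$, the solutions in $R$ are the zeros of $G$, with the same multiplicities.

The same inequality shows that $\Im G>0$ on the bottom and $\Im G<0$ on the top. By Lemma~\ref{lem:strip}, $\Re G>0$ on the left side and $\Re G<0$ on the right. If $s_0$ is the centre of $R$, then $s_0-s$ has the same four signs. So no convex combination of $G$ and $s_0-s$ vanishes on $\partial R$, and the two functions have equally many zeros in $R$. Thus $G$ has exactly one zero, which is simple and interior. By Lemma~\ref{lem:strip} there is no other solution at these heights.

\emph{Consequences.} Summing over $m$ gives the formula for $N_f$. At the zero of $G$, \eqref{eq:re} gives
\[
(\tfrac12-\beta)\log\gamma=\log|f(\beta+i\gamma)|+O(1).
\]
So $\beta\to\frac12-\kappa$, and then \eqref{eq:im} and \eqref{eq:A} give the bound for $\Theta(\gamma)-2\pi m$. A polynomial of degree $d\ge1$ is power-like of exponent $d>\kappa_1$, with $\log|f|=d\log t+O(1)$ in the strip, so $\beta=\frac12-d+O(1/\log\gamma)$.

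It remains to see that only finitely many non-real fixed points have $|t|\le t_1$. None has $\sigma\ge2$. For large $n$, \eqref{eq:far} gives $|\zeta(s)|>|s|$ on the boundary of $[-2n-1,-2n+1]\times[-t_1,t_1]$. By Rouch\'e's theorem this rectangle holds just one fixed point, and conjugation shows that it is real.
\end{proof}

\section{The counter}\label{sec:counter}

Let $f$ belong to any of the three classes. We have $1-g=-e^F(1-1/g)$. By Lemma~\ref{lem:strip}, for large $t$ the functions
\[
\omega_R=\Arg(1-g),\qquad\omega_L=\pi+\Im F+\Arg(1-1/g)
\]
are therefore continuous arguments of $1-g$ on $\sigma=b$ and $\sigma=a$ respectively. If $t$ is not the ordinate of a solution, continue $\omega_R$ horizontally from $b+it$ to $a+it$. It arrives as $\omega_L+2\pi W(t)$ for some integer $W(t)$, and the argument principle says that
\[
N_f(t)=W(t)+C_f
\]
for a constant $C_f$. This identity extends $W$ to the ordinates, as a right-continuous function. We put $k_m=m-W(\tau_m)$, which gives \eqref{eq:k}. By \eqref{eq:im}, $\arg(\zeta-f)$ increases by $2\pi k_m+\arg\zeta(1-a+i\tau_m)+o(1)$ from $\sigma=a$ to $\sigma=b$ just above height $\tau_m$, so $k_m$ is normalised as in \cite{Goulden}.

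\begin{lemma}\label{lem:cross}
Let $t$ be large and not an ordinate. If $|g(\sigma+it)|\ge1$ on $[a,\sigma_c]$ and $|g(\sigma+it)|\le1$ on $[\sigma_c,b]$, then $W(t)=\lfloor-\Im F(\sigma_c+it)/2\pi\rfloor$.
\end{lemma}
\begin{proof}
The formulas for $\omega_L$ and $\omega_R$ remain continuous as far as $\sigma_c$, with both principal arguments in $(-\frac\pi2,\frac\pi2)$. At $\sigma_c$ we have $\omega_R=\omega_L+2\pi W$, whence $|\pi+\Im F+2\pi W|<\pi$.
\end{proof}

Let $m(t)$ be the index with $\tau_{m-1}<t\le\tau_m$. Since $\tau_m-\tau_{m-1}\sim2\pi/L$ throughout $[T,2T]$, the law of $m(t)$ is within $o(1)$, in total variation, of the uniform law on $\{m:T<\tau_m\le2T\}$. So we may always sample $m$ through $t$.

\begin{lemma}\label{lem:law}
Fix $\kappa>0$ and put $x_0=\frac12+\kappa$. Suppose that, for $m=m(t)-1$ and $m=m(t)$,
\[
\Bigl|k_m+\frac{\arg\zeta(x_0+it)}{2\pi}\Bigr|\le\frac12+\varepsilon_T(t),
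\]
where $\varepsilon_T\to0$ in probability. Then $\{m:k_m=j\}$ has the density \eqref{eq:law}, and $\{m:n_m\ne1\}$ has density zero.
\end{lemma}
\begin{proof}
The term $p=2$ of $Y_{x_0}$ has no atoms and is independent of the others, so $Y_{x_0}$ has no atoms. By (Z1), with probability $1-o(1)$ the number $-\arg\zeta(x_0+it)/2\pi$ is at distance more than $\varepsilon_T(t)$ from $\frac12+\mathbb Z$. Both $k_{m(t)-1}$ and $k_{m(t)}$ then equal its nearest integer, and $n_{m(t)}=1$. Apply (Z1) again and sum over dyadic ranges.
\end{proof}

\section{Power-like targets: sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~B]
Put $x_0=\frac12+\kappa>1$ and $\Phi(t)=\arg\zeta(x_0+it)$. The function $\log\zeta$ and each of its derivatives are bounded near the line $\sigma=x_0$.

\emph{Step 1: the phase at the crossing.} The term $o(1)$ in \eqref{eq:im} is exactly
\[
r(\sigma,t)=\arg f(s)-\varphi_0-\int_{1/2}^\sigma\Im\frac{\chi'}{\chi}(u+it)\,du .
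\]
The functions $\arg f-\varphi_0$ and $\Im\chi'/\chi$ are harmonic and tend to $0$. By the interior estimates for harmonic functions, all their partial derivatives tend to $0$ on narrower strips. So on a fixed narrow strip about $\sigma=\frac12-\kappa$, all partial derivatives of $r$ tend to $0$, and
\[
F'=-\log t+O(1),\qquad F^{(j)}=O_j(1)\quad(j\ge2).
\]
By \eqref{eq:re}, $\Re F=(\frac12-\kappa-\sigma+o(1))\log t$ on $[a,b]$. Hence $\Re F$ has a single zero $\sigma_c(t)$ in $[a,b]$, which is smooth in $t$ and tends to $\frac12-\kappa$. Differentiating $\Re F(\sigma_c(t)+it)=0$ repeatedly gives $\sigma_c^{(j)}\Re F'=O_j(1)$ by induction, so $\sigma_c^{(j)}\to0$ for each $j\ge1$. By the chain rule, the function
\[
\Upsilon(t)=\arg\zeta(1-\sigma_c(t)+it)+r(\sigma_c(t),t)
\]
satisfies
\begin{equation}\label{eq:smooth}
\Upsilon^{(j)}(t)-\Phi^{(j)}(t)\to0\qquad(j\ge0).
\end{equation}
Lemma~\ref{lem:cross} gives $W=\lfloor(\Theta+\Upsilon)/2\pi\rfloor$. This holds at the ordinates too, since $\Theta+\Upsilon$ is increasing and so both sides are right-continuous. Therefore
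\begin{equation}\label{eq:kfloor}
k_m=-\Bigl\lfloor\frac12+\frac{\Upsilon(\tau_m)}{2\pi}\Bigr\rfloor .
\end{equation}
As $\Phi'$ is bounded and $\tau_m-\tau_{m-1}\to0$, Lemma~\ref{lem:law} applies and gives the limit law.

\emph{Step 2: the upper bound.} Let $Z$ be the set of large $t$ with $\Upsilon(t)\in\pi+2\pi\mathbb Z$. By \eqref{eq:kfloor}, $|n_m-1|\le\#(Z\cap[\tau_{m-1},\tau_m])$. So it suffices to find an integer $J$ such that $[t,t+1/J]$ contains at most $J$ points of $Z$ whenever $t\ge J$.

Suppose that for every $J$ this fails at some $v_J\ge J$. Since $\Upsilon'$ is bounded, for large $J$ the function $\Upsilon$ takes one and the same value at $J+1$ points of $[v_J,v_J+1/J]$. By Rolle's theorem each of $\Upsilon',\dots,\Upsilon^{(J)}$ has a zero there. By \eqref{eq:smooth}, $\Phi^{(j)}(v_J)\to0$ for every fixed $j\ge1$. Pass to a subsequence along which $n^{-iv_J}\to z_n$ for all $n$. Then all derivatives of the real-analytic function
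\[
\Phi^*(t)=\Im\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\,z_n\,n^{-x_0-it}
\]
vanish at $0$, so $\Phi^*$ is constant. But $\Phi^*(t)2^{it}$ has mean value $z_22^{-x_0}/2i\ne0$, a contradiction.

\emph{Step 3: the lower bound.} Since $A(x_0)>\pi$, there are $y$ and $\varepsilon>0$ with
\[
\sum_{p\le y}\arcsin(p^{-x_0})-\sum_{p>y}\arcsin(p^{-x_0})>\pi+\varepsilon .
\]
By Kronecker's theorem, $(p^{-it})_{p\le y}$ visits each non-empty open subset of the torus with bounded gaps. The argument of the $p$th Euler factor attains both values $\pm\arcsin(p^{-x_0})$. So every interval of a certain fixed length contains a point with $\Phi>\pi+\varepsilon$ and a point with $\Phi<-\pi-\varepsilon$. At large heights, \eqref{eq:kfloor} gives $k_m\le-1$ and $k_m\ge1$ at the nearest shifted Gram points, and Gram's law fails between them. This gives $\gg T$ failures.
\end{proof}

\section{Small powers and slowly growing targets: Gram's law}\label{sec:small}

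The crossing may now lie in the critical strip. We need to know that, at most heights, $|\zeta|$ is smaller than $|f|$ to the right of the critical line, and that $\zeta'/\zeta$ is negligible beside $\chi'/\chi$ a little further to the right.

\subsection{Tools}
Put $h=10/L$, which exceeds the spacing of the $\tau_m$ near $[T,2T]$, and
\[
M_u(t)=\sup\{\log^+|\zeta(\sigma+iv)|:\ |v-t|\le\sigma-u\},\qquad M=M_{1/2-h}.
\]

\begin{lemma}\label{lem:max}
$\int_T^{2T}M(t)^2\,dt\ll T\lambda$.
\end{lemma}
\begin{proof}
Let $\frac14\le u\le\frac12$. Put $\phi(v)=\log^+|\zeta(u+iv)|$ on $[T/2,3T]$ and $\phi=0$ elsewhere, and let $P\ge0$ be the Poisson integral of $\phi$ in $\sigma>u$. On the rectangle $[u,2]\times[T/2,3T]$,
\[
\log|\zeta(\sigma+iv)|\le P(\sigma+iv)+1+\bigl(e^{(T-v)/2}+e^{(v-2T)/2}\bigr)\cos(\sigma/2).
\]
Indeed the right-hand side is harmonic, so it is enough to check the boundary. The first term suffices on the left, the second on the right, and the third on the top and bottom, where $\log^+|\zeta|\ll L$. The third term is $O(1)$ for $T-2\le v\le2T+2$, and $\log^+|\zeta|\le1$ for $\sigma\ge2$. The non-tangential maximal function of $P$ has $L^2$ norm $\ll\|\phi\|_2$, by the Hardy--Littlewood theorem \cite[Ch.~I, \S1 and Ch.~VII, \S1]{Stein}. Hence
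\[
\int_T^{2T}M_u^2\ll T+\int\phi^2 .
\]
For $u=\frac12$ this is $\ll T\lambda$ by (Z3). For $u=\frac12-h$ the functional equation gives $\phi\le M_{1/2}+O(1)$, so the lemma follows from the case $u=\frac12$ on three dyadic ranges.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $0<\delta=\delta(T)\le\frac12$ and $D=\delta L$, and suppose that $\varepsilon=(\sqrt\lambda/D)^{1/2}\to0$. With probability $1-o(1)$ we have $M(t)\le\varepsilon D$ and
\begin{equation}\label{eq:logder}
\zeta(x+iv)\ne0,\qquad\Bigl|\frac{\zeta'}{\zeta}(x+iv)\Bigr|\le\varepsilon L\qquad\bigl(\tfrac12+\tfrac\delta2\le x\le2,\ |v-t|\le h\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ run over those of $\delta/2,\delta,2\delta,4\delta,\dots$ that are at most $3$. Let $B_y$ be the open disc with centre $\frac12+y+it$ and radius $2y/3$. Since $h=o(\delta)$, the concentric discs of radius $y/2$ cover the region in \eqref{eq:logder}.

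A point $\sigma+iv$ of $B_y$ has $\sigma>\frac12+\frac\delta6$ and $|v-t|\le\sigma-\frac12$. So the set of $t$ for which some $B_y$ contains a zero $\beta_0+i\gamma_0$ of $\zeta$ has measure at most
\[
2\sum_{\substack{0<\gamma_0\le3T\\ \beta_0>1/2+\delta/6}}(\beta_0-\tfrac12)\ll T(1+D)e^{-D/24}=o(T),
\]
by (Z2) and partial summation. For any other $t$, the function $M(t)-\log|\zeta(\cdot)|$ is harmonic and non-negative in each $B_y$, and its gradient has length $|\zeta'/\zeta|$. Harnack's inequality bounds this gradient, on the disc of radius $y/2$, by $O(1/y)$ times the value at the centre. Thus, in the region of \eqref{eq:logder},
\[
\Bigl|\frac{\zeta'}{\zeta}\Bigr|\ll V(t):=\sum_y\frac{M(t)-\log|\zeta(\frac12+y+it)|}{y}.
\]
Now $V\ge0$ for all $t$, and $M$ has mean $O(\sqrt\lambda)$ by Lemma~\ref{lem:max}. Littlewood's lemma, in which the zeros contribute non-negatively, gives $\int_T^{2T}\log|\zeta(\sigma+it)|\,dt\ge-O(L)$ uniformly for $\frac12\le\sigma\le4$ \cite[\S\S9.4, 9.9]{Titchmarsh}. So $V$ has mean $O(\sqrt\lambda/\delta)=O(\varepsilon^2L)$, while $M$ has mean $O(\varepsilon^2D)$. Markov's inequality completes the proof.
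\end{proof}

\subsection{Proof of Theorems C and E(ii)}
Put $\delta=\kappa$ for a small power and $\delta=L_f(T)/L$ for a slowly growing target. Let $D=\delta L$ and $x_0=\frac12+\delta$. In both cases
\begin{equation}\label{eq:f}
f'/f\ll1/T,\qquad\log|f|=D+O(1)\qquad\text{on }[-1,2]\times[T/2,3T].
\end{equation}
Using the definition of $M$ directly for $\sigma\ge\frac12$, and through \eqref{eq:re} for $\sigma<\frac12$, we get
\begin{equation}\label{eq:gsmall}
\log|g(\sigma+iv)|\le M(t)-\tfrac12D+O(1)\qquad\bigl(\tfrac12-\tfrac\delta2\le\sigma\le2,\ |v-t|\le h\bigr).
\end{equation}

\begin{proposition}\label{prop:main}
Let $f$ be as in Theorem~C or Theorem~E\textup{(ii)}, and put $X=\log|\zeta(x_0+it)|$. Uniformly on a set of probability $1-o(1)$, for $m=m(t)-1$ and $m=m(t)$,
\[
\Bigl|k_m+\frac{\arg\zeta(x_0+it)}{2\pi}\Bigr|\le\frac12+o(1+|X|).
\]
\end{proposition}
\begin{proof}
Take $t$ as in Lemma~\ref{lem:harnack}, and let $|v-t|\le h$, with $v$ not an ordinate. By \eqref{eq:gsmall}, $|g(\sigma+iv)|<1$ on $[\frac12-\frac\delta2,2]$. On $[-1,\frac12-\frac\delta2]$, the estimates \eqref{eq:chi}, \eqref{eq:logder} and \eqref{eq:f} give
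\[
F'(\sigma+iv)=-(1+o(1))L .
\]
Since $|g(-1+iv)|>1$, it follows that $\Re F$ has a single zero $\sigma_c$ in this interval, and Lemma~\ref{lem:cross} applies.

By \eqref{eq:re}, \eqref{eq:logder} and \eqref{eq:f}, $\Re F(1-x_0+iv)=X+O(1)$. So $\sigma_c=1-x_0+O((1+|X|)/L)$. Integrating \eqref{eq:logder} from $x_0+it$ to $1-\sigma_c+iv$, we see that $\arg\zeta$ changes by $O(\varepsilon(1+|X|))$ between these points. Hence, by Lemma~\ref{lem:cross} and \eqref{eq:im},
\[
W(v)=\Bigl\lfloor\frac{\Theta(v)+\arg\zeta(x_0+it)+o(1+|X|)}{2\pi}\Bigr\rfloor .
\]
Now let $v$ decrease to $\tau_m$, which is allowed because $|\tau_m-t|<h$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By (Z1), $X$ is bounded in probability. So Proposition~\ref{prop:main} and Lemma~\ref{lem:law} give the limit law and the bound $o(T\log T)$. The part of $Y_{x_0}$ with $p\le y$ has support $[-A_y,A_y]$, where $A_y=\sum_{p\le y}\arcsin(p^{-x_0})\to\infty$ because $x_0\le1$. The remainder is independent of it and tends to $0$ in probability. Hence $Y_{x_0}$ has support $\mathbb R$, and every density \eqref{eq:law} is positive. In particular $k_m$ changes infinitely often, and each change is a failure of Gram's law.
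\end{proof}

\begin{proof}[Proof of Theorem~E\textup{(ii)}]
Here $1/L\le\delta\to0$, so Mertens' estimates give
\[
\Psi=\frac12\sum_{p\le T}p^{-1-2\delta}=\frac12\log\frac1\delta+O(1)=4\pi^2\sigma_T^2+O(1)\to\infty .
\]
By (Z4), $X/\sqrt\Psi$ is bounded in probability. Since $S_f(\tau_m)=C_f-\frac12-k_m$, Proposition~\ref{prop:main} shows that
\[
\frac{S_f(\tau_{m(t)})}{\sigma_T}-\frac{\arg\zeta(x_0+it)}{\sqrt\Psi}\to0
\]
in probability. The Gaussian limit follows from (Z4). In particular $k_m$ is unbounded, so Gram's law fails infinitely often.
\end{proof}

\section{Slowly growing targets: counting and real parts}\label{sec:slow}

\begin{proof}[Proof of Theorem~E\textup{(i)}]
By (S1), $g$ is analytic and $\ll t^{O(1)}$ high in any vertical strip, and $g(2+it)\to0$. The usual application of Jensen's formula \cite[\S9.4]{Titchmarsh} gives $\arg(1-g)\ll\log t$ on $-2\le\sigma\le2$. So Littlewood's lemma \cite[\S9.9]{Titchmarsh} reads
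\begin{equation}\label{eq:little}
2\pi\sum_{T_1<\gamma\le T_2}(\beta-u)^+=\int_{T_1}^{T_2}\bigl(\log|1-g(u+it)|-q(t)\bigr)\,dt+O(\log T_2),
\end{equation}
uniformly for $-2\le u\le1$ and $t_1\le T_1<T_2$. Here $q(t)=\log|1-g(2+it)|\ll e^{-L_f(t)}$.

\emph{Count and drift.} For $u=-1$ and $u=-2$ we have $1/g(u+it)\ll1/t$. So \eqref{eq:chi} and (S2) give
\[
\log|1-g(u+it)|=(1-2u)\theta'(t)-L_f(t)+\log|\zeta(1-u+it)|+O(1/t).
\]
The third term has bounded integral, by its Dirichlet series. As every solution counted has $\beta>-1$, \eqref{eq:little} becomes
\[
2\pi\sum_{t_1<\gamma\le T}(\beta-\tfrac12)+(1-2u)\bigl(\pi N_f(T)-\theta(T)\bigr)=-\int_{t_1}^T(L_f+q)\,dt+O(L).
\]
Subtracting the two cases gives $N_f(T)=\theta(T)/\pi+O(L)$, and then
\begin{equation}\label{eq:drift}
2\pi\sum_{t_1<\gamma\le T}(\beta-\tfrac12)=-\int_{t_1}^T(L_f+q)\,dt+O(L).
\end{equation}
Since $L_f+q=L_f(T)+O(1)$ on $[T,2T]$, the average of $\beta-\frac12$ is as claimed.

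\emph{Solutions to the right.} Let $D=L_f(T)=\delta L$ and $u=\frac12-\frac\delta2$. The bound \eqref{eq:gsmall} used only (S1) and (S2). It shows that $\log(1+|g(u+it)|)$ is $\ll e^{-D/4}$ if $M(t)\le D/4$, and $\ll M(t)$ otherwise. In either case it is $\ll(1+M(t)^2)/D$. Also $q\ll1/D$. By \eqref{eq:little} and Lemma~\ref{lem:max},
\[
\delta\cdot\#\{T<\gamma\le2T:\beta>\tfrac12\}\ll T\lambda/D+L .
\]
Dividing by $\delta=D/L$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~D]
The target $\log(-s)$ satisfies (S1)--(S3), with $\varphi_0=0$ and $L_f(t)=\log\log t+O(1/\log^2t)$. The function $\zeta-f$ continues analytically across the real axis except at $0$ and $1$, where it tends to infinity. So only finitely many solutions have $-1<\beta<2$ and $0<\gamma\le t_1$. Parts (i)--(iii) now follow from Theorem~E and from \eqref{eq:drift}, in which $q\ll1/\log t$.

For (iv), let $m=m(t)$. Since $N$ is non-decreasing and $\theta(\tau_m)-\theta(t)\le\pi$,
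\[
N(\tau_m)-N_f(\tau_m)\ge S(t)-S_f(\tau_m).
\]
By (Z4) with $x=\frac12$, $S(t)/2\sigma_T$ tends in law to the standard Gaussian, and by (iii) so does $S_f(\tau_m)/\sigma_T$. For large $T$, therefore, $S(t)>3\sigma_T$ with probability more than $0.066$, and $S_f(\tau_m)>2\sigma_T$ with probability less than $0.023$. So $N(\tau_m)-N_f(\tau_m)>\sigma_T\gg\sqrt\lambda$ with probability more than $0.04$.
\end{proof}

\section{Open problems}
The arguments above leave open two questions raised in \cite{Goulden}. At $\kappa=\kappa_1$, the bound \eqref{eq:A} no longer fixes the sign of $\Im G$ on the horizontal sides of $R$; does Gram's law still hold for all large $m$? When $L_f(T)\ll\sqrt{\log\log T}$, the bound \eqref{eq:gsmall} no longer gives $|g|<1$ at almost all heights; is $S_f(\tau_m)$ still asymptotically Gaussian?

\end{document}
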